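\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}

\title[The coupling constant of dual dynamical systems]{A short proof of the coupling constant theorem for dual dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vershik associated two von Neumann algebras with a pair of commuting dynamical systems. His theorem says that they are factors of type $\II_1$ with natural Cartan subalgebras, that each is the commutant of the other, and that their coupling constant is the ratio of the measures of the fundamental domains. We derive all these assertions from one orthogonal expansion, valid on functions supported by a wandering set. No theory of crossed products, standard forms or orbit equivalence is used.
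\end{abstract}

\maketitle

\section{Setting and Definitions}

Let $(X,\mu)$ be a standard Borel space with a nonzero $\sigma$-finite measure without atoms. Two countable groups act on it, $G$ on the left and $H$ on the right. We make the following assumptions.
\begin{enumerate}
\item The actions commute and preserve $\mu$.
\item They have Borel fundamental domains $F_G$ and $F_H$; that is, $\{gF_G\}_{g\in G}$ and $\{F_Hh\}_{h\in H}$ are partitions of $X$.
\end{enumerate}
Invariant null sets may be discarded at any time, and functions are identified mod~$0$.

The groups act on $L^2(X)$ by the unitary operators
\[
(U_gf)(x)=f(g^{-1}x),\qquad (V_hf)(x)=f(xh).
\]
We identify a bounded function with its multiplication operator. The characteristic function of a set $W$ is $\chi_W$, and $P_W$ is the projection onto $L^2(W)$. Let $\D_G$ and $\D_H$ be the algebras of $G$-invariant and of $H$-invariant functions in $L^\infty(X)$, and put
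\[
\A_G=(\D_H\cup\{U_g\}_{g\in G})'',\qquad
\A_H=(\D_G\cup\{V_h\}_{h\in H})''.
\]
The generators of $\A_G$ commute with those of $\A_H$, so $\A_G\subset\A_H'$.

This is the scheme of Vershik \cite{V} in the measure-theoretic form indicated in his first footnote. His main text uses continuous invariant functions on a locally compact space. We treat that wording in Section~3.

\begin{definition*}
A Borel set $W$ is \emph{wandering} if the sets $gW$, $g\in G$, are pairwise disjoint.
\end{definition*}

Borel subsets of a wandering set are wandering, and so are its translates under either group. A bounded function on a wandering set $W$ extends to a $G$-invariant function that vanishes outside $GW$. Hence $\D_GP_W=L^\infty(W)$.

If $F$ and $F'$ are two fundamental domains for $H$, and $\psi\geq0$ is $H$-invariant, then
\begin{equation}\label{domain}
\int_{F'}\psi\,d\mu=\sum_h\int_{F'\cap Fh}\psi\,d\mu
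=\sum_h\int_{F'h^{-1}\cap F}\psi\,d\mu=\int_F\psi\,d\mu .
\end{equation}

A factor is of type $\II_1$ if it is infinite-dimensional and has a faithful normal tracial state, which is then unique. Suppose that $\A$ and $\A'$ are such factors, with traces $\tr$ and $\tr'$. For a vector $\xi\ne0$, let $P\in\A$ and $P'\in\A'$ be the projections onto $\overline{\A'\xi}$ and $\overline{\A\xi}$. The \emph{coupling constant} of Murray and von Neumann \cite{MvN} is
\[
\lambda(\A)=\tr(P)/\tr'(P');
\]
it does not depend on $\xi$. Apart from these definitions and the bicommutant theorem, we need one textbook fact: an operator on $L^2(W)$ that commutes with $L^\infty(W)$ belongs to $L^\infty(W)$.

Let us describe the earlier work. For subgroups of a locally compact group acting by translations, the relation $\A_H'=\A_G$ is due to Takesaki \cite{T}; see also Rieffel \cite{R1}. Rieffel \cite{R2} computed the coupling function for pairs of lattices. The general statement is Theorem~1 of \cite{V}. The argument there leaves two points to be supplied. The continuity of the trace is asserted without proof, and the relation $\A_H'=\A_G$ is inferred from joint irreducibility. Irreducibility alone does not suffice: if $N\subsetneq M$ are factors with $N'\cap M=\mathbb C$, then $N$ and $M'$ commute and are jointly irreducible, but are not mutual commutants. Another route is to pass to a stable orbit equivalence, as in \cite[Section~3]{Fu}, and then invoke the commutation theorem for the standard form of a crossed product and the rules for reduction and amplification.

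The closest predecessor of our proof is the treatment of two lattices in $\R$ by Daubechies, Landau and Landau \cite{DLL}, for which we rely on the account in \cite[Section~2]{Fo}. They find explicit representations of the operators in both commutants and check that any two of them commute. Our formula \eqref{trace} is the general form of the trace formula given in that account. The coefficients in Lemma~\ref{expansion} are analogues of the Fourier coefficients of \cite{MvN} and of the Walnut representation \cite{W} in Gabor analysis.

We expand a single operator and recover it from its partial sums by the usual argument for strong resolvent convergence (cf.\ \cite[Theorem~VIII.25]{RS}). The same expansion gives maximality of the abelian subalgebras, and it turns the trace identity into the theorem of Pythagoras. As in \cite{V}, the coupling constant is computed on a characteristic function. We take that of an intersection of two fundamental domains, for which both cyclic subspaces are explicit.

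\section{The Theorem and Its Proof}

\begin{theorem}[Vershik]\label{main}
Suppose that $\mu(F_G)$ and $\mu(F_H)$ are finite and that $G\times H$ acts freely and ergodically.

\textup{1.} Together, $\A_G$ and $\A_H$ generate the algebra of all bounded operators on $L^2(X)$.

\textup{2.} Both algebras are factors of type $\II_1$, and each is the commutant of the other.

\textup{3.} The subalgebras $\D_H\subset\A_G$ and $\D_G\subset\A_H$ are Cartan, that is, maximal abelian, self-adjoint and regular.

\textup{4.} The coupling constants are
\[
\lambda(\A_H)=\frac{\mu(F_H)}{\mu(F_G)},\qquad
\lambda(\A_G)=\frac{\mu(F_G)}{\mu(F_H)}.
\]
\end{theorem}

For the labelling of the two constants in \cite{V}, see Remark~1 below.

\begin{lemma}\label{expansion}
For every $T\in\A_H'$ there are functions $\phi_g\in\D_H$, $g\in G$, such that
\begin{equation}\label{series}
Tf=\sum_g U_g\phi_gf,\qquad T^*f=\sum_g\overline{\phi_g}\,U_g^{-1}f
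\end{equation}
whenever $W$ is wandering and $f\in L^2(W)$. Both series converge in norm, and the terms of each have disjoint supports.
\end{lemma}

\begin{proof}
Fix $g$ and put $R=U_g^{-1}T\in\A_H'$. If $W$ is wandering, then $P_WRP_W$ commutes with $\D_GP_W=L^\infty(W)$. It is therefore multiplication by a function on $W$, bounded by $\|T\|$. The functions obtained from two wandering sets agree on their intersection, as we see by compressing to it. Patching over the partition $\{kF_G\}_{k\in G}$, we get a unique $\phi_g\in L^\infty(X)$ such that
\[
P_WRP_W=\phi_gP_W\quad\text{for all wandering }W.
\]
Conjugation by $V_h$ fixes $R$ and permutes these projections $P_W$. By uniqueness it fixes $\phi_g$, so $\phi_g\in\D_H$.

Multiplying on the left by $U_g$ gives the first of the identities
\[
P_{gW}TP_W=U_g\phi_gP_W,\qquad
P_{g^{-1}W}T^*P_W=\overline{\phi_g}\,U_g^{-1}P_W.
\]
The second is the adjoint of the first, written for $g^{-1}W$ in place of $W$. Since $T$ and $T^*$ commute with $P_{GW}\in\D_G$, the functions $Tf$ and $T^*f$ vanish outside $GW$. Summing over $g$ gives \eqref{series}.
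\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypotheses are symmetric in $G$ and $H$, so each statement proved for $\A_G$ has its counterpart for $\A_H$. Let $\mathcal L$ be the linear span of the spaces $L^2(W)$ with $W$ wandering. It is dense in $L^2(X)$.

\smallskip
\emph{The commutant.}
Let $T\in\A_H'$ be self-adjoint. Choose finite sets $K_n$ increasing to $G$, and let $S_n\in\A_G$ be the self-adjoint part of $\sum_{g\in K_n}U_g\phi_g$. By \eqref{series}, $S_nf\to Tf$ for $f\in\mathcal L$. The operators $(S_n-i)^{-1}\in\A_G$ are contractions, so
\[
(S_n-i)^{-1}(T-i)f-f=(S_n-i)^{-1}(T-S_n)f\longrightarrow0,\qquad f\in\mathcal L.
\]
Thus these contractions converge to $(T-i)^{-1}$ on the dense subspace $(T-i)\mathcal L$, and hence strongly. It follows that $(T-i)^{-1}\in\A_G$, and so $T\in\A_G$. This proves $\A_H'=\A_G$.

\smallskip
\emph{The Cartan subalgebra and the centre.}
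Let $T\in\A_G$ commute with every $\psi\in\D_H$. Comparing the terms of the expansions of $T\psi f$ and $\psi Tf$, we find
\[
\phi_g(x)\bigl(\psi(x)-\psi(gx)\bigr)=0\quad\text{almost everywhere}.
\]
Take $\psi=\chi_{B_nH}$, where $(B_n)$ is a sequence of Borel subsets of $F_H$ separating its points. These functions separate the $H$-orbits. For $g\ne e$, freeness gives $gx\notin xH$, so $\phi_g=0$. Hence $T=\phi_e\in\D_H$, and the self-adjoint algebra $\D_H$ is maximal abelian in $\A_G$. It is regular, since its own unitaries and the $U_g$ normalize it and generate $\A_G$. This proves assertion~3.

In particular, a central element of $\A_G$ lies in $\D_H$. It is also $G$-invariant, hence constant by ergodicity. So
\[
\A_G'\cap\A_H'=\A_G'\cap\A_G=\mathbb C .
\]
This proves assertion~1 and shows that $\A_G$ is a factor.

\smallskip
\emph{The trace.}
The wandering sets $W_k=F_H\cap kF_G$, $k\in G$, partition $F_H$. Therefore
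\begin{equation}\label{trace}
\tr_G(T)=\frac1{\mu(F_H)}\sum_k\langle T\chi_{W_k},\chi_{W_k}\rangle
\end{equation}
is a normal state on $\A_G$. The theorem of Pythagoras, applied to \eqref{series}, gives
\[
\mu(F_H)\tr_G(T^*T)=\sum_g\int_{F_H}|\phi_g|^2\,d\mu,\qquad
\mu(F_H)\tr_G(TT^*)=\sum_g\int_{g^{-1}F_H}|\phi_g|^2\,d\mu .
\]
Each $g^{-1}F_H$ is a fundamental domain for $H$, so the two sums are equal by \eqref{domain}. By polarization, $\tr_G$ is a trace. If the first sum vanishes, then every $\phi_g$ vanishes, so $\tr_G$ is faithful. Finally, $\A_G$ contains the infinite-dimensional algebra $\D_H\cong L^\infty(F_H)$. This completes the proof of assertion~2.

\smallskip
\emph{The coupling constant.}
Choose $k$ such that $W=W_k$ has positive measure. The subspace $L^2(GW)$ is $\A_G$-invariant and contains $\chi_W$. Since $W\subset F_H$, we have $\D_H\chi_W=L^\infty(W)$, and the $G$-translates of this space span a dense subspace of $L^2(GW)$. The same reasoning applies to $\A_H$, because $W\subset kF_G$. Thus
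\[
\overline{\A_G\chi_W}=L^2(GW),\qquad \overline{\A_H\chi_W}=L^2(WH).
\]
By \eqref{trace}, the restriction of $\tr_G$ to $\D_H$ is the mean over $F_H$. Likewise, the trace $\tr_H$ of $\A_H$ restricts on $\D_G$ to the mean over $F_G$. Since $WH\cap F_H=W$ and $GW\cap F_G=k^{-1}W$, we obtain
\[
\lambda(\A_H)=\frac{\tr_H(P_{GW})}{\tr_G(P_{WH})}
=\frac{\mu(W)/\mu(F_G)}{\mu(W)/\mu(F_H)}=\frac{\mu(F_H)}{\mu(F_G)},
\]
and $\lambda(\A_G)$ is the reciprocal.
\end{proof}

\begin{remarks}
1. The ratio $\mu(F_H)/\mu(F_G)$ belongs to the factor containing the $G$-invariant functions. That factor is called $\A_H$ here and in Section~1 of \cite{V}, but it is called $\A_G$ in assertion~4 of Theorem~1 there and in the computation proving that assertion. Our values agree with those in Theorems~2 and~4 of \cite{V}. For example, $X=\R$, $G=\gamma\Z$ and $H=\Z$, with $\gamma>0$ irrational, give $\lambda(\A_G)=\gamma$.

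2. The proof of $\A_H'=\A_G$ uses only assumption (1) and a fundamental domain for $G$, whose measure may be infinite. It needs neither ergodicity, nor freeness of the joint action, nor a fundamental domain for $H$. For $X=X_0\times G$ with the actions $g(x,q)=(x,gq)$ and $(x,q)h=(xh,qh)$, it reproves the classical commutation theorem for the group measure space construction.
\end{remarks}

\section{Continuous Invariant Functions}

Keep the hypotheses of Theorem~\ref{main}. Suppose in addition that $X$ is locally compact, Hausdorff and second countable, and that the groups act by homeomorphisms. The main text of \cite{V} builds the two algebras from the bounded \emph{continuous} invariant functions, which form subalgebras $\C_G\subset\D_G$ and $\C_H\subset\D_H$. If
\begin{equation}\label{dense}
\C_G''=\D_G,\qquad \C_H''=\D_H,
\end{equation}
then this gives the same algebras as before, and Theorem~\ref{main} applies verbatim. The next lemma shows that we have covered every case in which the topological wording is true.

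\begin{lemma}
Condition \eqref{dense} holds if the orbit spaces $G\backslash X$ and $X/H$ are Hausdorff, in particular if both actions are proper. It also holds whenever assertions \textup{2} and \textup{3} are true for the algebras built from $\C_G$ and $\C_H$.
\end{lemma}

\begin{proof}
Let $B$ be an $H$-invariant Borel set. By regularity of the finite measure $\mu|_{F_H}$, there are increasing sequences of compact sets $K_n\subset F_H\cap B$ and $L_n\subset F_H\setminus B$ that together exhaust $F_H$ mod~$0$. The images of $K_n$ and $L_n$ are disjoint compact subsets of the locally compact Hausdorff space $X/H$. Urysohn's lemma gives $\psi_n\in\C_H$ with $0\le\psi_n\le1$ that equals $1$ on $K_nH$ and $0$ on $L_nH$. Then $\psi_n\to\chi_B$ almost everywhere, hence strongly. So $\C_H''=\D_H$.

For the second statement, note that $\D_H$ commutes with $\C_G$ and with all $V_h$. By assertion~2 it lies in the algebra generated by $\C_H$ and the $U_g$. It is abelian and contains $\C_H''$, so it equals $\C_H''$ by assertion~3. Both arguments are symmetric in $G$ and $H$.
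\end{proof}

The condition in \cite{V} that orbits have no limit points does not by itself imply \eqref{dense}. Consider the flow $a_t(x,y)=(e^tx,e^{-t}y)$ on $\R^2\setminus\{0\}$. Take $G=\{a_n\}_{n\in\Z}$ and $H=\{a_{n\theta}\}_{n\in\Z}$ with $\theta>0$ irrational, and let $\mu$ be the measure $dx/x$ on the positive $x$-axis. The hypotheses of Theorem~\ref{main} hold, and no orbit of $G$ or of $H$ has a limit point. However, for $\psi\in\C_G$ and $x>0$,
\[
\psi(x,0)=\lim_{n\to\infty}\psi(x,e^{-n})=\lim_{n\to\infty}\psi(e^{-n}x,1)=\psi(0,1),
\]
so $\C_G$ acts by scalars. For such actions the theorem must be read with measurable invariant functions, as it was stated and proved above.

\end{document}
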